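# Exact sampling of stationary reflected Brownian motion in expected polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blanchet and Chen sample the stationary law of a $d$-dimensional reflected Brownian motion up to an error $\varepsilon$, at expected cost $O(\varepsilon^{-a_C-2}\log(1/\varepsilon))$. We sample it exactly. The expected cost is polynomial in $d$ and in a condition number of the data, and all moments of the cost are finite. The same holds for the law at a fixed time, for which the known exact sampler has infinite expected cost. We also reduce the cost of pathwise $\varepsilon$-approximation to a power of $\log(1/\varepsilon)$.

## 1. Introduction

### Setting

Let $d\ge2$ and $X(t)=vt+AB(t)$, where $B$ is a standard Brownian motion in $\mathbb R^d$ and $\Sigma=AA^T$ is positive definite. Reflected Brownian motion (RBM) started at $y\ge0$ is the solution of
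$$Y(t)=y+X(t)+RL(t)\ge0,$$
where $L$ is continuous and nondecreasing, $L(0)=0$, and $L_i$ increases only when $Y_i=0$.

We assume that $R=\mathrm{Id}-P$, that $P_{ii}=0$, and that $\bar P=(|P_{ij}|)$ has spectral radius less than 1. The case $P\ge0$ is the Harrison–Reiman class [11] considered in [2]. The stability condition is
$$\ell:=-R^{-1}v>0.\tag{S}$$

Write $|\cdot|$ for the maximum norm and $\|\cdot\|$ for the induced matrix norm. After rescaling the coordinates, we may assume that for some $\kappa\ge2$
$$\|P\|\le\alpha:=1-\tfrac1\kappa,\qquad |v|\le1,\qquad \tfrac1\kappa\mathrm{Id}\preceq\Sigma\preceq\mathrm{Id},\qquad\text{and under (S), }\ \min_i\ell_i\ge\tfrac1\kappa .$$
Indeed, put $w=(\mathrm{Id}-\bar P)^{-1}\mathbf 1$ and $K=\max\{1,|v|,\lambda_{\max}(\Sigma)^{1/2}\}$. Since $\bar Pw=w-\mathbf 1$, dividing coordinate $i$ by $Kw_i$ gives this form with
$$\kappa=\max\{2,\ |w|,\ K^2|w|^2/\lambda_{\min}(\Sigma),\ K|w|/\min_i\ell_i\}.$$
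The last term is omitted when (S) is not assumed.

We use the usual exact-real model of random variate generation [9]. Arithmetic, comparisons, memory operations, $\lfloor\cdot\rfloor$, $\sqrt{\cdot}$, $\exp$, $\log$, $\cos$ and uniform random draws each cost one unit.

### Previous results

- Blanchet and Chen [2, Theorem 4] output a point within $\varepsilon$ of a stationary sample, using $O(\varepsilon^{-a_C-2}\log(1/\varepsilon))$ random variables in expectation. The exponent $a_C$ depends on $A$, and is $d$ in their bound for $A\ge0$.
- Blanchet and Murthy [6] sample $Y(T)$ exactly for finite $T$. They show that their algorithm has infinite expected running time. The exact sampler of Bras and Kohatsu-Higa [7], for normal reflection in a general planar wedge, also has infinite expected running time.
- Dimension-dependent mixing rates are proved in [1, 3]. Under uniformity conditions, Blanchet, Chen, Si and Glynn [4] estimate stationary expectations to a prescribed mean square error at cost almost linear in $d$. Their method does not produce exact samples.
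- Blanchet, Jin and Liu [5] recently achieved exact sampling at finite expected cost for uniformly elliptic diffusions without reflection, on finite horizons.

To my knowledge, no exact sampler with finite expected cost was known for general Harrison–Reiman RBM, either in stationarity or at a fixed time.

### New results

Throughout, $C$ denotes absolute constants and $C_*$ denotes constants depending on the model data. Both may change from line to line.

**Theorem 1 (exact sampling).**

(a) Under (S), there is an algorithm whose output has exactly the stationary law $\pi$ of the RBM. Its total cost $\mathcal W$ satisfies
$$\mathbb E\,\mathcal W\le C(d\kappa)^C,\qquad \mathbb P(\mathcal W>x)\le C_*\exp\big(-x^{1/(Cd)}\big).$$

(b) Let $P\ge0$ and $T>0$, with or without (S). The same conclusions hold for the law of $Y(T)$, uniformly in the starting point, with $\kappa$ replaced by $\kappa\max(1,T)$ and with $C_*$ also depending on $T$.

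In particular, every $\pi$-integrable function has an unbiased estimator that uses one function evaluation and polynomial expected work.

**Theorem 2 (pathwise approximation).** Under (S), there are a random vector $Y\sim\pi$ and an algorithm which, for any $\varepsilon\le1/4$, returns $Y_\varepsilon$ with $|Y_\varepsilon-Y|\le\varepsilon$ almost surely. Its expected cost is at most
$$\min\Big\{C\big(d\kappa\log\tfrac1\varepsilon\big)^C\varepsilon^{-1+\gamma},\ \ C_*\big(\log\tfrac1\varepsilon\big)^{Cd}\Big\},\qquad \gamma=\frac1{C\kappa^4}.$$

The exponents are not optimized, and no claim is made about practical speed.

### Method

Randomized rounding turns approximations into an exact sample. It needs accuracy better than $\varepsilon$ with probability about $\varepsilon$. So, as observed in [6], the cost of accuracy $\varepsilon$ must be integrable at 0, whereas uniform grids cost $\varepsilon^{-2}$. We refine the time partition only where *two* coordinates are small. A dimension-free occupation estimate (Lemma 4) shows that this costs about $\varepsilon^{-1+\gamma}$. A second solver gives the polylogarithmic bound.

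Several ingredients are borrowed:

- wavelet approximations with guaranteed error, from [2];
- contraction after every face has been hit, from [1, 3];
- a final interval without reflection, and refinement until a decision is certain, from [6];
- the rounding step, which is Wilson's layered multishift coupler [16];
- adaptive search for a Brownian minimum, as in [8, 10].

Lemma 4 is a quantitative relative of the Reiman–Williams boundary property [15]. The induction in Lemma 9 was suggested by factorization arguments for words, as in [12].

For $a,b,\ldots\ge1$, we write $\mathrm{poly}(a,b,\ldots)$ for a quantity bounded by $C(d\kappa ab\cdots)^C$.

## 2. The Skorokhod problem and an occupation estimate

A *solution* with continuous input $x$ is a continuous pair $(Y,L)$ with $Y=x+RL\ge0$, where $L$ is nondecreasing and $L_i$ increases only when $Y_i=0$. Unless stated otherwise, $L$ starts at 0. Put
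$$f=PL-x=L-Y.$$
The one-dimensional Skorokhod formula gives, for $s\le t$,
$$L_i(t)=\max\Big\{L_i(s),\ \max_{[s,t]}f_i\Big\}.\tag{1}$$
Since $\|P\|<1$, the contraction principle gives existence and uniqueness, as in [11]. The *oscillation* of $x$ on an interval is $\sup|x(t)-x(s)|$ over that interval.

**Lemma 3.**

(a) If $x$ has oscillation at most $\eta$ on an interval, then $L$ and $f$ have oscillation at most $\kappa\eta$ there, and $Y$ at most $2\kappa\eta$.

(b) Any two solutions satisfy $\sup_{[s,t]}|L-L'|\le\max\{|L(s)-L'(s)|,\ \kappa\sup_{[s,t]}|x-x'|\}$.

(c) If $x=x'$ and every coordinate of $L$ and $L'$ is strictly larger at $t$ than at $s$, then $|L(t)-L'(t)|\le\alpha|L(s)-L'(s)|$.

*Proof.* By (1) and $f\le L$,
$$L_i(t)-L_i(s)\le\sum_j|P_{ij}|\,(L_j(t)-L_j(s))+\max_{u\in[s,t]}(x_i(s)-x_i(u)).\tag{2}$$
This gives (a), since $\alpha\kappa+1=\kappa$. By (1), $D=\sup_{[s,t]}|L-L'|$ satisfies $D\le\max\{|L(s)-L'(s)|,\ \alpha D+\sup|x-x'|\}$, which gives (b). In (c), $L_i(t)=\max_{[s,t]}f_i$ and $L_i'(t)=\max_{[s,t]}f_i'$. These differ by at most $\alpha D$, and (b) bounds $D$. ∎

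For the RBM, taking expectations in (2) gives, uniformly in $y$,
$$\mathbb E_yL_i(1)\le2\kappa,\qquad \mathbb E_y|Y_i(1)-y_i|\le4\kappa.\tag{3}$$

**Lemma 4.** There is $\gamma=1/(C\kappa^4)\le1/2$ such that for all $y\ge0$, $r>0$ and $i\ne j$,
$$\mathbb E_y\int_0^1\mathbf 1\{Y_i\le r\}\,dt\le C\kappa^2r,\qquad \mathbb E_y\int_0^1\mathbf 1\{Y_i+Y_j\le r\}\,dt\le C\kappa^4r^{1+\gamma}.$$

*Proof.* All test functions below have bounded gradients on the orthant, so the stochastic integrals have mean zero.

For the first bound, apply Itô's formula to $re^{-Y_i/r}$. The first derivative is bounded by 1. Hence (3) gives $\frac{\Sigma_{ii}}{2r}\mathbb E\int_0^1e^{-Y_i/r}dt\le C\kappa$, as required.

For the second bound, let $\gamma\in(0,1/2]$ be arbitrary for now. Put $\rho_{ij}=Y_i+Y_j+r$ and define the finite numbers
$$a=\max_{i\ne j}\max_k\ \mathbb E\int_0^1\rho_{ij}^{-\gamma}\,dL_k,\qquad b=\max_{i\ne j}\ \mathbb E\int_0^1\rho_{ij}^{-1-\gamma}\,dt.$$
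Young's inequality gives $u^{-\gamma}\le1+\gamma u^{-1-\gamma}$, so $\mathbb E\int_0^1\rho_{ij}^{-\gamma}dt\le1+\gamma b$. We also use $|u^{1-\gamma}-u'^{\,1-\gamma}|\le1+|u-u'|$.

*Bounding $a$.* If $k\notin\{i,j\}$, then $\rho_{ij}\ge\rho_{kj}$ on the support of $dL_k$. So the maximum defining $a$ is attained by a triple with $k=i$. Fix such $i,j$.

Put $M=2\kappa$ and $\zeta=MY_i+Y_j+r$. Then $\zeta\ge\rho_{ij}$, with equality on the support of $dL_i$. The reflection part of $d\zeta$ is
$$M\,dL_i+dL_j-\sum_k(MP_{ik}+P_{jk})\,dL_k.$$
Itô's formula for $\zeta^{1-\gamma}/(1-\gamma)$ and (3) therefore give
$$2+8\kappa(M+1)\ \ge\ Ma-(M+1)\alpha a-(M+1)(1+\gamma b)-\tfrac12(M^2+1)\gamma b.$$
Since $M-(M+1)\alpha\ge1$, we get
$$a\le C\kappa^2(1+\gamma b).\tag{4}$$

*Bounding $b$.* Now let $i,j$ attain $b$. Let $\Gamma$ be the corresponding $2\times2$ submatrix of $\Sigma$, and put $z=(Y_i+r,Y_j)^T$ and $\nu=(z^T\Gamma^{-1}z)^{1/2}$. Then $\rho_{ij}/2\le\nu\le\sqrt\kappa\,\rho_{ij}$.

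Both partial derivatives of $\nu^{1-\gamma}$ are bounded by $2\sqrt\kappa\,\rho_{ij}^{-\gamma}$. By the formula for the planar radial Laplacian,
$$\tfrac12\operatorname{tr}\big(\Gamma\,\nabla^2\nu^{1-\gamma}\big)=\tfrac12(1-\gamma)^2\nu^{-1-\gamma}\ge\frac{\rho_{ij}^{-1-\gamma}}{8\kappa}.$$
Itô's formula, (3) and $\|R\|\le2$ give
$$\frac b{8\kappa}\le1+8\kappa^{3/2}+4\sqrt\kappa\,(1+\gamma b)+8\sqrt\kappa\,a.$$
With (4), this yields $b\le C_0\kappa^4(1+\gamma b)$, where $C_0\ge1$ is absolute and independent of $\gamma$.

Choose $\gamma=1/(2C_0\kappa^4)$. Then $b\le2C_0\kappa^4$. Finally, $\mathbf 1\{Y_i+Y_j\le r\}\le(2r)^{1+\gamma}\rho_{ij}^{-1-\gamma}$. ∎

The bound $\beta=C\kappa^4r^{1+\gamma}$ is uniform in $y$. By the Markov property, the $n$th moment of the occupation time is therefore at most $n!\,\beta^n$ (Khas'minskii's argument). Hence
$$\mathbb P_y\Big(\int_0^1\mathbf 1\{Y_i+Y_j\le r\}\,dt>C\kappa^4r^{1+\gamma}z\Big)\le2e^{-z}\qquad(z>0).\tag{5}$$

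## 3. A Brownian motion with a known modulus of continuity

We construct the increments of $B$ on $(-\infty,0]$ so that a modulus of continuity is known before any increment is drawn.

For $k\in\mathbb Z$, put $t_k=-2^{-k}$. *Block $k$* is $[t_k,t_{k+1}]$, of length $h_k=2^{-k-1}$. On it, use the Lévy–Ciesielski expansion
$$B(t_k+h_ku)-B(t_k)=\sqrt{h_k}\sum_{j\ge0}\xi_{kj}\,\psi_j(u),\qquad0\le u\le1.$$
Here $\psi_0(u)=u$. For $2^l\le j<2^{l+1}$, the $\psi_j$ are the tents of height $2^{-l/2-1}$ on the dyadic intervals of length $2^{-l}$. We call $l$ the level of $j$, and give $j=0$ level 0. The coordinates $\xi_{kji}$ must be independent standard normals. We produce them as follows.

On the indices $\iota=(k,j,i,e)$ with $e\in\{1,2\}$, define the probability weights
$$q_\iota=\frac{2^{-|k|}}{6d(j+1)(j+2)}.$$
Draw $\iota^*\sim q$ and $\tau\sim\mathrm{Exp}(1)$ independently. By inversion this takes $O(1)$ operations. With further independent $\mathrm{Exp}(1)$ variables $E'_\iota$, put
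$$E_\iota=q_\iota\tau+\mathbf 1\{\iota\ne\iota^*\}E'_\iota .$$
The $E_\iota$ are independent $\mathrm{Exp}(1)$ variables. Indeed, among independent exponential clocks with rates $q_\iota$, the first to ring has index law $q$ and an independent $\mathrm{Exp}(1)$ time, and the other clocks are memoryless.

Thus the variables $\Lambda_\iota=-\log(1-e^{-E_\iota})$ are also independent $\mathrm{Exp}(1)$. Take independent uniform angles $\Theta_{kji}$ and independent $U_{kji}$ uniform on $[-1,1]$, and set
$$S_{kji}=\big(2\Lambda_{kji1}+2\Lambda_{kji2}\cos^2\Theta_{kji}\big)^{1/2},\qquad \xi_{kji}=S_{kji}U_{kji}.$$
By the Box–Muller formula, $S_{kji}$ is distributed as the length of a standard normal vector in $\mathbb R^3$. A coordinate of a uniform point on the unit sphere of $\mathbb R^3$ is uniform on $[-1,1]$. So the $\xi_{kji}$ are independent standard normals. Also $\mathbb E[1/S_{kji}]<1$.

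Define
$$G=-\log(1-e^{-\tau})\sim\mathrm{Exp}(1),\qquad g=G+\log(48d)>4,$$
$$\eta(m,n)=300\sqrt d\,(g+m+|n|)\,2^{-n/2}.$$

**Lemma 5.** Let $m\ge0$ and $n\ge-m$ be integers. On every subinterval of $[-2^m,0]$ of length at most $2^{-n}$, the oscillations of $B$ and $AB$ are at most $\eta(m,n)$. If $n\ge0$, so is that of $X$.

*Proof.* By concavity, $1-e^{-E_\iota}\ge1-e^{-q_\iota\tau}\ge q_\iota(1-e^{-\tau})$. So at level $l$ we have $\Lambda_\iota\le G+\log(1/q_\iota)\le g+|k|+2l$. Hence $|\xi_{kj}|\le2(g+|k|+l)$.

For $n'\ge0$, the oscillation of $\sum_j\xi_{kj}\psi_j$ on an interval of length $2^{-n'}$ is therefore at most
$$2(g+|k|)2^{-n'}+\sum_{l\ge0}2(g+|k|+l)\min\{2^{l/2-n'},2^{-l/2}\}\le20(g+|k|+n')2^{-n'/2}.$$
Taking $n'=0$, the blocks $k\ge n-1$ contribute at most $150(g+|n|)2^{-n/2}$ in total. At most two other blocks meet the given interval. Taking $n'=n-k-1$, each contributes at most $40(g+m+|n|)2^{-n/2}$. Conclude using $\|A\|\le\sqrt d$ and $|v|\le1$. ∎

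The algorithm first draws $(\tau,\iota^*)$. It generates each coefficient when first needed and stores it in a binary tree. We charge every access as a fresh generation, so costs do not depend on earlier calls.

An increment of $X$ between two points of $2^{-n}\mathbb Z\cap[-2^m,0)$ involves $O(m+n+1)$ vector coefficients, all from blocks between the two points. It can thus be computed exactly at cost $\mathrm{poly}(m+n+1)$.

We never condition on $G$ in the probability estimates. Unconditionally, $B$ is a Brownian motion.

## 4. The target process

Let $Y^m$ be the RBM started from 0 at time $-2^m$ and driven by the increments of $X$.

**Lemma 6.** Assume (S) and put $H=10^4\kappa^3\sqrt d\,g$. The RBM has a unique stationary law $\pi$. On $[-1,0]$, $Y^m$ converges uniformly to a stationary RBM $Y^\infty$ driven by $X$. If $2^{m/4}\ge H$, then
$$\sup_{[-1,0]}|Y^\infty-Y^m|\le H^5\exp\big(-2^{m/4}/(2H)\big).$$

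*Proof.* Put $\omega=\eta(m+1,-m-1)$ and $D=5\kappa^2\omega$. Let $(Y,L)$ be the RBM started at a time $a\in[-2^{m+1},-2^m]$ from a point $y$ with $|y|\le\omega$.

Its input is within $2\omega$ of $t\mapsto v(t-a)$, whose solution is $(0,\ell(t-a))$. By Lemma 3(b), $|L(t)-\ell(t-a)|\le2\kappa\omega$, and hence $|Y|\le4\kappa\omega$. It follows that every $L_i$ strictly increases over every interval of length $D$. This applies to $Y^m$ as well.

On $[-2^m,0]$, the pair $\big(Y,\ L-L(-2^m)+R^{-1}Y(-2^m)\big)$ is a solution with the same input as $Y^m$. Since $\|R^{-1}\|\le\kappa$, its second component starts with norm at most $D$. By Lemma 3(b,c),
$$\sup_{[-1,0]}|Y-Y^m|\le2D\alpha^{\lfloor(2^m-1)/D\rfloor}\le6D\exp\big(-2^m/(\kappa D)\big).$$
Since $g+2m+2\le2g\,2^{m/4}$, we have $\kappa D\le H2^{3m/4}$. With $u=2^{m/4}/H$, we get
$$\sup_{[-1,0]}|Y-Y^m|\le3H^4u^3e^{-u}\le228H^4u^{-1}e^{-u/2}.$$
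Taking $Y=Y^{m+1}$ and summing over $m$ proves the convergence and the stated rate.

The same estimate shows that, for fixed $y$ and $t\in[-1,0]$, the RBM started from $y$ at time $a$ converges at time $t$ to $Y^\infty(t)$ as $a\to-\infty$. So the transition laws converge weakly to a law $\pi$, the same for all $y$ and $t$. The RBM is Feller by Lemma 3(b), so $\pi$ is its unique stationary law.

Lemma 3(b) also shows that $Y^\infty$ is the solution started from $Y^\infty(-1)$, which is a function of the increments before time $-1$. ∎

The *target process* $Y$ on $[-1,0]$ is $Y^\infty$ in the stationary case.

For Theorem 1(b), replace the RBM by $Y(T\,\cdot)/\max(T,\sqrt T)$. This reduces to $T=1$, with $\kappa$ replaced by $\kappa\max(1,T)$. The target process is then the RBM started from $y$ at time $-1$.

In both cases,
$$\mathbb P(Y_i(t)\le r)\le C\kappa^2r\qquad(-\tfrac12\le t\le0).\tag{6}$$
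In the stationary case this follows at once from Lemma 4. In the other case we use the known fact that, for $P\ge0$, the RBM with a given driving path is coordinatewise nondecreasing in its initial state [13, 14]. With the Markov property, this bounds the left side of (6) by $\mathbb P_0(Y_i(s)\le r)$ for every elapsed time $s\le1/2$. Average over $s$ and apply Lemma 4.

## 5. First solver: polynomial dependence on the dimension

In Sections 5 and 6, fix integers $m\ge0$ and $k,p\ge1$, and a point $y\ge0$. Let $(Y,L)$ be the solution on $[-2^m,t_k]$ with input $x(t)=y+X(t)-X(-2^m)$. The task is to compute $Y(t_k)$ within $2^{-p}$, using only $g$ and values of $x$.

The *cells* of level 0 are $[-1,t_k]$ and the unit intervals partitioning $[-2^m,-1]$. Bisecting $n$ times gives $2^{m+n}$ cells of level $n$, with lengths in $[2^{-n-1},2^{-n}]$. Put $\eta_n=\eta(m,n)$, and let $n^*$ be the least $n\ge0$ with $4\kappa^2\eta_n\le2^{-p}$.

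For the cost analysis, fix $z\ge1$ and write $\Pi$ for $\mathrm{poly}(2^m,k,p,z)$. Let $\bar\eta_n$ and $\bar n$ be the deterministic numbers obtained from $\eta_n$ and $n^*$ by replacing $G$ with $z$. Outside the event $\{G>z\}$, which has probability $e^{-z}$, we have $\eta_n\le\bar\eta_n$ and $n^*\le\bar n$. From the definitions,
$$\bar n\le\Pi,\qquad 2^{\bar n/2}\le\Pi\,2^p,\qquad 2^n\bar\eta_n^2\le\Pi\quad(n\le\bar n).\tag{7}$$
A union bound over $e^{\Pi}$ estimates with exponential tails only changes $\Pi$.

### Minimum search

Given a cell $I$ of level at most $n$ and an index $i$, we approximate $\min_Ix_i$ as follows. Start with the list $\{I\}$. At level $l$, let $\mu$ be the least value of $x_i$ at the left endpoints of the listed cells. If $l=n$, return $\mu$. Otherwise discard the cells whose left endpoint value exceeds $\mu+\eta_l$, and bisect the rest.

A cell containing a minimizer is never discarded. So $0\le\mu-\min_Ix_i\le\eta_l$ at each level, and every retained cell has left endpoint value at most $\min_Ix_i+2\eta_l$.

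### The solver

At stage $n$ we hold a partition of $[-2^m,t_k]$ into cells. Each cell either is unlabelled and of level $n$, or has a label in $\{1,\ldots,d\}$. At stage 0, all cells are unlabelled. For $n=0,\ldots,n^*$:

1. For each cell $I$ with a label $i$, compute $\mu_I$ within $\eta_n$ of $\min_Ix_i$.
2. Put $\hat L(-2^m)=0$ and sweep the cells $I=[a,b]$ from left to right.
   - If $I$ is unlabelled, set $\hat L(b)=\max\{\hat L(a),\,P\hat L(a)-x(a)\}$ coordinatewise.
   - If $I$ has label $i$, set $\hat L_i(b)=\max\{\hat L_i(a),\,(P\hat L(a))_i-\mu_I\}$ and leave the other coordinates unchanged.
3. Put $\hat Y=x+R\hat L$. If $n=n^*$, return $\hat Y(t_k)$.
4. For each unlabelled cell $[a,b]$, find the indices $j$ with $\hat Y_j(a)\le3\kappa^2\eta_n$. If there are two or more, bisect the cell. Otherwise label it with that index, or with 1 if there is none.

**Proposition 7.** The output is within $2^{-p}$ of $Y(t_k)$. With probability at least $1-Ce^{-z}$, the cost is at most $\Pi\,2^{(1-\gamma)p}$.

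*Proof. Correctness.* We show by induction on the stage that on a cell labelled $i$, all $Y_j$ with $j\ne i$ are strictly positive.

On such a cell $I=[a,b]$, the $L_j$ with $j\ne i$ are constant. Since $P_{ii}=0$, we get $\max_If_i=(PL(a))_i-\min_Ix_i$. On an unlabelled cell, $\max_If_i$ is within $\kappa\eta_n$ of $f_i(a)$. By (1), the error $e=|\hat L-L|$ satisfies in both cases
$$e(b)\le\max\{e(a),\ \alpha e(a)+\kappa\eta_n\}.$$
So $e\le\kappa^2\eta_n$ and $|\hat Y-Y|\le2\kappa^2\eta_n$ at all partition points.

On a level-$n$ cell, $Y$ oscillates by at most $2\kappa\eta_n\le\kappa^2\eta_n$. Hence the labels assigned in step 4 are valid. Moreover, throughout a bisected cell, two fixed coordinates of $Y$ are at most $6\kappa^2\eta_n$.

*Number of cells.* Apply (5) with $r=12\kappa^2\bar\eta_n$ to each level-0 cell, each pair $i\ne j$ and each $n\le\bar n$. By (7), outside an event of probability $Ce^{-z}$, the number of cells bisected at each stage $n$ is at most
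$$\Pi\,2^n\bar\eta_n^{1+\gamma}\le\Pi\,2^{n(1-\gamma)/2}\le\Pi\,2^{(1-\gamma)p}.$$

*Cost of the searches.* It remains to show that, outside an event of probability $Ce^{-z}$, all search lists have size at most $\Pi$.

Fix $i$, a level $l\le\bar n$ and a level-0 cell. On its level-$l$ grid, of spacing $h$, the process $x_i$ is a Gaussian random walk. Put $u=2\bar\eta_l$ and $s=\lceil\kappa u^2/h\rceil\le\Pi$. If $\kappa sh>1$, there are at most $1/h<\kappa s$ cells in this grid, and we are done.

Otherwise, start the walk from a fixed grid point, in either time direction, and measure heights relative to that point. An $s$-step increment has standard deviation at least $\sqrt{sh/\kappa}$, which is at least $u$ and at least $sh$. Its mean is at most $sh$. So from any height in $[0,u]$, the walk is negative $s$ steps later with probability at least $\Phi(-2)$, where $\Phi$ is the standard normal distribution function.

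By the strong Markov property, the probability of more than $js$ visits to $[0,u]$ before the walk first becomes negative is at most $(1-\Phi(-2))^j$. Take a union bound over all starting points, directions, coordinates and levels. Outside an event of probability $e^{-z}$, all these visit counts are at most $\Pi$.

For any searched cell $I$, apply this bound at the grid point of $I$ where $x_i$ is smallest. It shows that at most $\Pi$ cells are retained at level $l$. ∎

## 6. Second solver: polylogarithmic dependence on the accuracy

In this section, cells are half-open, and $\{t_k\}$ is an extra *last cell* at every level. Cells are ordered by time. The value of a function at a cell means its value at the left endpoint.

When $L_i(t)>0$, let $\sigma_i(t)$ be the last maximizer of $f_i$ on $[-2^m,t]$. By (1), $L_i(t)=f_i(\sigma_i(t))$.

A *tower* of height $r$ at level $n$ is a sequence $\mathcal C^0\subseteq\cdots\subseteq\mathcal C^r$ of sets of level-$n$ cells with two properties:

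- $\mathcal C^0$ contains the last cell;
- if $s<r$, $t$ lies in a cell of $\mathcal C^s$ and $L_i(t)>0$, then $\sigma_i(t)$ lies in a cell of $\mathcal C^{s+1}$.

Put $D=\lceil\kappa(m+n^*)\rceil$. Start at level 0 with the tower of height $(n^*+1)D$ in which every set contains all cells. Given a tower of height $r$ at level $n$, proceed as follows.

1. Put $\hat L^0=0$ on $\mathcal C^r$. For $s=1,\ldots,D$ and $I\in\mathcal C^{r-s}$, put
$$\hat L^s_i(I)=\max\Big(\{0\}\cup\big\{(P\hat L^{s-1}(J))_i-x_i(J):\ J\in\mathcal C^{r-s+1},\ J\le I\big\}\Big).$$
On $\mathcal C^{r-D}$, write $\hat L=\hat L^D$ and $\hat f=P\hat L-x$.
2. If $n=n^*$, return $x(t_k)+R\hat L(t_k)$.
3. Let $\mathcal K^0$ consist of the last cell. For $s<r-D$, form $\mathcal K^{s+1}$ by adding to $\mathcal K^s$ each $J\in\mathcal C^{s+1}$ for which some $I\in\mathcal K^s$ and some $i$ satisfy
$$J\le I,\qquad \hat f_i(J)\ge\hat L_i(I)-5\kappa^2\eta_n.$$
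Bisect the cells of each $\mathcal K^s$, keeping the last cell, to obtain the tower at level $n+1$. Its height is $r-D$.

**Proposition 8.** The output is within $2^{-p}$ of $Y(t_k)$. With probability at least $1-Ce^{-z}$, the cost is at most $C_*\Pi^d$.

We need a deterministic counting lemma. Fix a level and a number $\theta>0$. An *$i$-step* goes from a cell $I$ to a cell $J\le I$ with $f_i(J)\ge L_i(I)-\theta$. Let $M$ be the maximum, over $i$ and $\lambda\in\mathbb R$, of the number of cells $J$ with
$$\lambda-2\theta\le f_i(J)\le L_i(J)\le\lambda.\tag{8}$$

**Lemma 9.** At most $\big((r+1)(dM+1)\big)^d$ cells can be reached from a given cell in at most $r$ steps.

*Proof.* Let $N_a$ be the largest number of cells so reachable, over all starting cells, when the steps use indices from a set $\mathcal A$ of size $a$. Then $N_0=1$. We show that $N_a\le(r+1)(dM+1)N_{a-1}$.

Let $T_0$ be the starting cell. Let $T_{s+1}$ be the latest cell with $L_i(T_{s+1})<L_i(T_s)-\theta$ for all $i\in\mathcal A$. *Segment $s$* consists of the cells in $(T_{s+1},T_s]$, or of all cells up to $T_s$ if $T_{s+1}$ does not exist. Since $L$ is nondecreasing, some $i_s\in\mathcal A$ satisfies $L_{i_s}\ge L_{i_s}(T_s)-\theta$ throughout segment $s$.

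An $i$-step lowers $L_i$ by at most $\theta$, because $f\le L$. So a step from segment $s$ ends in segment $s$ or $s+1$. Hence only segments $0,\ldots,r$ are reached.

Consider a path ending in segment $s$. Take its last step that either enters this segment or is an $i_s$-step within it. If this step has index $i$, its endpoint satisfies (8) with $\lambda=L_i(T_s)$. So there are at most $dM$ possible endpoints. If there is no such step, use $T_0$ instead. The rest of the path avoids the index $i_s$, which proves the recursion. ∎

*Proof of Proposition 8. Correctness.* By (1), the tower property and Lemma 3(a), for $I\in\mathcal C^{r-s}$ the number
$$\max\big(\{0\}\cup\{f_i(J):J\in\mathcal C^{r-s+1},\ J\le I\}\big)$$
is within $\kappa\eta_n$ of $L_i(I)$. So the maximal error $e_s$ of $\hat L^s$ satisfies $e_s\le\alpha e_{s-1}+\kappa\eta_n$.

Also $e_0\le2^m\kappa\eta_0\le2^{m+n}\kappa\eta_n$ and $\alpha^D\le e^{-m-n}$. Hence $\hat L$ and $\hat f$ have errors at most $2\kappa^2\eta_n$. This gives the required accuracy at level $n^*$.

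To check that step 3 preserves the tower property, let $t\in I\in\mathcal K^s$ with $L_i(t)>0$, and let $J$ contain $\sigma_i(t)$. Then $J\in\mathcal C^{s+1}$, $J\le I$ and $f_i(J)\ge L_i(I)-\kappa\eta_n$. So $J\in\mathcal K^{s+1}$.

*Cost.* On $\{G\le z\}$, every cell kept in step 3 is reachable from the last cell in at most $\Pi$ steps with $\theta=9\kappa^2\bar\eta_n$. The work at each level is polynomial in $\Pi$ and the number of cells in the tower. By Lemma 9, it suffices to show that $M\le C_*\Pi$ for all $n\le\bar n$, outside an event of probability $e^{-z}$.

Put $w=2\theta$, so that $2^nw^2\le\Pi$ by (7). If $w>1$, then $M\le2^{m+n}+1\le\Pi$. Suppose $w\le1$. We claim that
$$\mathbb P_y\big(L_i(w^2)>w\big)\ge1/C_*\qquad\text{whenever }y_i\le w.\tag{9}$$
Let $\mathbf e_i$ be the $i$th unit vector. The input $y-y_i\mathbf e_i-(3\kappa t/w)R\mathbf e_i$ has the solution $L'(t)=(3\kappa t/w)\mathbf e_i$. If $|X(t)+(3\kappa t/w)R\mathbf e_i|\le w$ on $[0,w^2]$, Lemma 3(b) gives $L_i(w^2)\ge3\kappa w-2\kappa w>w$. By scaling, this event has probability
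$$\mathbb P\Big(\sup_{s\le1}|AB(s)+(wv+3\kappa R\mathbf e_i)s|\le1\Big).$$
By the Cameron–Martin formula, this is bounded below uniformly in $w\le1$. This proves (9).

All cells satisfying (8) have $Y_i\le w$, and their values of $L_i$ differ by at most $w$. Starting from any fixed cell, count the cells with $Y_i\le w$ until $L_i$ has grown by more than $w$. By (9), from each counted cell the count ends within time $w^2$ with conditional probability at least $1/C_*$. That time covers at most $2^{n+1}w^2+1\le\Pi$ cells.

So the count exceeds $j\Pi$ with probability at most $(1-1/C_*)^j$. A union bound over the starting cell, $i$ and $n\le\bar n$ finishes the proof. ∎

## 7. Proofs of the theorems

Let $Y$ again be the target process of Section 4. Define $\mathrm{Approx}(k,p)$ by running the two solvers in alternation, one operation at a time, and returning the first answer.

- In the fixed-time case, use $m=0$.
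- In the stationary case, use $y=0$, accuracy $2^{-p-1}$, and the least $m$ with $2^{m/4}\ge2H(p+1+5\log H)$.

By Lemma 6 and Propositions 7 and 8, the answer is within $2^{-p}$ of $Y(t_k)$. It depends only on $g$ and on the coefficients of the blocks before block $k$.

On $\{G\le z\}$ we have $m\le\bar m$, for a deterministic $\bar m$ with $2^{\bar m}\le\mathrm{poly}(p,z)$. Apply Propositions 7 and 8 to each $m\le\bar m$, with $z+\bar m$ in place of $z$. With probability at least $1-Ce^{-z}$, the cost of $\mathrm{Approx}(k,p)$ is then at most
$$\min\big\{\mathrm{poly}(k,p,z)\,2^{(1-\gamma)p},\ \ C_*(kpz)^{Cd}\big\}.\tag{10}$$

Taking $k=1$ and $p=\lceil\log_2(1/\varepsilon)\rceil$, and integrating this tail bound, **proves Theorem 2**.

### The exact sampler

**Step 1.** For $k=1,2,\ldots$, call $\mathrm{Approx}(k,\lceil k/2\rceil)$. Stop at the first $k=N$ for which all coordinates of the answer exceed $2\eta(0,k)$.

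Define
$$c=A^{-1}\big(Y(t_N)+2^{-N}v\big)+B(0)-B(t_{N+1}),\qquad s_i=\sqrt{h_N}\,S_{N0i}.$$
The numbers $s_i$ can be computed exactly. The vector $c$ can only be approximated.

**Step 2.** Draw fresh independent uniform variables $V_1,\ldots,V_d$ on $[0,1]$, and define
$$u_i=\frac{c_i}{2s_i}+\frac12+V_i.$$
In rounds $p=\lceil N/2\rceil,\lceil N/2\rceil+1,\ldots$, compute $c$ within $2^{-p}$. Stop when this determines all the integers $\lfloor u_i\rfloor$.

To compute $c$ in round $p$, call $\mathrm{Approx}(N,p+p_0)$ with $p_0=\lceil\log_2(2\sqrt{d\kappa})\rceil$. Replace $B(0)$ by $B(t_{k'})$, where $k'>N$ is least with $\eta(0,k')\le2^{-p-1}$. Since $\|A^{-1}\|\le\sqrt{d\kappa}$, the total error is at most $2^{-p}$.

**Step 3.** Output $Ao$, where $o_i=2s_i(\lfloor u_i\rfloor-V_i)$.

### Termination

Let $p^*$ be the last round, with $p^*=\infty$ if the algorithm does not stop. We claim that
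$$\mathbb P(p^*>p)\le\mathrm{poly}(p)\,2^{-p}\qquad(p\ge1).\tag{11}$$

Fix $p$, and let $\bar\eta(0,k)$ be $\eta(0,k)$ with $G$ replaced by $p$. For $k\ge1$, put
$$F_k=\{\min_iY_i(t_k)\le3\bar\eta(0,k)\},$$
and let $F_0$ be the whole space. Since $2^{-\lceil k/2\rceil}\le\eta(0,k)$, we have $\{N>k,\ G\le p\}\subseteq F_k$. By (6),
$$\mathbb P(F_k)\le\mathrm{poly}(p)\,2^{-k/2}\qquad(0\le k\le2p).$$

If $N\le2p$ and $p^*>p$, then round $p$ was inconclusive. So $2s_i\operatorname{dist}(u_i,\mathbb Z)\le2^{1-p}$ for some $i$. Given everything except $V$, this has probability at most $\sum_i2^{1-p}/s_i$.

The event $F_{k-1}$ depends only on Brownian increments before block $k$, so it is independent of $S_{k0i}$. Using $\mathbb E[1/S_{k0i}]<1$, we obtain
$$\mathbb P(p^*>p)\le e^{-p}+\mathbb P(F_{2p})+\sum_{k=1}^{2p}\mathbb P(F_{k-1})\,d\,2^{1-p}\,2^{(k+1)/2}.$$
This proves (11). In particular, the algorithm stops almost surely.

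### Exactness

Step 1 guarantees $Y_i(t_N)>\eta(0,N)$ for all $i$. By Lemma 5, no reflection occurs on $[t_N,0]$. Therefore
$$(A^{-1}Y(0))_i=c_i+s_iU_{N0i}.$$
For each $k$, the event $\{N=k\}$ and the values of $(c,s)$ on it are functions of the underlying variables other than $U_{k01},\ldots,U_{k0d}$. These $d$ variables are independent of all the others. Hence, given $(c,s)$, the vector $A^{-1}Y(0)$ is uniform on the box $\prod_i[c_i-s_i,c_i+s_i]$.

On the other hand,
$$o_i=c_i+s_i-2s_i(u_i-\lfloor u_i\rfloor).$$
Given $(c,s)$, the fractional parts $u_i-\lfloor u_i\rfloor$ are independent and uniform on $[0,1)$. So $o$ is uniform on the same box, and $Ao$ has exactly the law of $Y(0)$. This is $\pi$ in the stationary case, and the required transition law in the fixed-time case.

### Cost

Let $Z_p$ be the cost of the tests $k=2p-1,2p$ in Step 1, plus the sum of the costs that round $p$ would have for $N=1,\ldots,2p$. This is defined whether or not these computations are carried out. Apart from $O(d^3)$ preprocessing,
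$$\mathcal W\le\sum_{p\ge1}Z_p\,\mathbf 1\{p^*\ge p\}.$$
By (10) and a union bound, with probability at least $1-Ce^{-z}$,
$$Z_p\le\min\big\{\mathrm{poly}(p,z)\,2^{(1-\gamma)p},\ \ C_*(pz)^{Cd}\big\}.\tag{12}$$

Integrating the first bound gives $\|Z_p\|_{L^{p+1}}\le\mathrm{poly}(p)\,2^{(1-\gamma)p}$. By Hölder's inequality and (11),
$$\mathbb E\big[Z_p\mathbf 1\{p^*\ge p\}\big]\le\|Z_p\|_{L^{p+1}}\,\mathbb P(p^*\ge p)^{p/(p+1)}\le\mathrm{poly}(p)\,2^{-\gamma p}.$$
Since $1/\gamma\le C\kappa^4$, summing over $p$ gives $\mathbb E\,\mathcal W\le C(d\kappa)^C$.

Finally, apply the second bound in (12) to $Z_1,\ldots,Z_p$ with $z=p$. This gives
$$\mathbb P\big(\mathcal W>C_*p^{Cd}\big)\le\mathbb P(p^*>p)+Cpe^{-p}\le C_*2^{-p/2}.$$
After enlarging the constants, this is the stated tail bound. **Theorem 1 is proved.** ∎

## References

1. S. Banerjee and A. Budhiraja. Parameter and dimension dependence of convergence rates to stationarity for reflecting Brownian motions. *Ann. Appl. Probab.* 30 (2020).
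2. J. Blanchet and X. Chen. Steady-state simulation of reflected Brownian motion and related stochastic networks. *Ann. Appl. Probab.* 25 (2015), 3209–3250. arXiv:1202.2062.
3. J. Blanchet and X. Chen. Rates of convergence to stationarity for reflected Brownian motion. *Math. Oper. Res.* 45 (2020). arXiv:1601.04111.
4. J. Blanchet, X. Chen, N. Si and P. W. Glynn. Efficient steady-state simulation of high-dimensional stochastic networks. *Stochastic Systems* 11 (2021), 174–192.
5. J. Blanchet, J. Jin and H. Liu. Exact simulation of multivariate diffusions and bridges. arXiv:2610.11330 (2026).
6. J. Blanchet and K. Murthy. Exact simulation of multidimensional reflected Brownian motion. *J. Appl. Probab.* 55 (2018). arXiv:1405.6469.
7. P. Bras and A. Kohatsu-Higa. Simulation of reflected Brownian motion on two dimensional wedges. arXiv:2107.02171.
8. J. M. Calvin, M. Hefter and A. Herzwurm. Adaptive approximation of the minimum of Brownian motion. arXiv:1601.01276.
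9. L. Devroye. *Non-Uniform Random Variate Generation.* Springer, 1986.
10. J.-B. Grill, M. Valko and R. Munos. Optimistic optimization of a Brownian. *NeurIPS*, 2018.
11. J. M. Harrison and M. I. Reiman. Reflected Brownian motion on an orthant. *Ann. Probab.* 9 (1981), 302–308.
12. P. Karandikar, M. Kufleitner and P. Schnoebelen. On the index of Simon's congruence for piecewise testability. *Inform. Process. Lett.* 115 (2015).
13. O. Kella and W. Whitt. Stability and structural properties of stochastic storage networks. *J. Appl. Probab.* 33 (1996).
14. S. Ramasubramanian. A subsidy-surplus model and the Skorokhod problem in an orthant. *Math. Oper. Res.* 25 (2000).
15. M. I. Reiman and R. J. Williams. A boundary property of semimartingale reflecting Brownian motions. *Probab. Theory Related Fields* 77 (1988).
16. D. B. Wilson. Layered multishift coupling for use in perfect sampling algorithms (with a primer on CFTP). In *Monte Carlo Methods*, Fields Inst. Commun. 26, AMS, 2000.
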